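\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\uu}{(\!(u)\!)}
\newcommand{\uuu}{[\![u]\!]}
\newcommand{\Cn}{\overline{\mathsf{C}}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\title[A strict form of the K\"unneth property]{A strict form of the Hodge theoretic property of the K\"unneth map in cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shklyarov proved that, over a field of characteristic $0$, the K\"unneth map in the periodic cyclic homology of differential $\mathbb{Z}/2$-graded algebras respects the canonical connection up to homotopy. We extend this to curved algebras over any commutative ring and to the Gauss--Manin connection. Over $\QQ$-algebras we remove the homotopy: on an explicit enlargement of the cyclic complex, the K\"unneth map is strictly associative, commutative and horizontal. No such model exists over any other ring.
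\end{abstract}

\maketitle

\section{Introduction}

The compatibility of mixed Hodge structures with products can be seen already on cochains: Navarro Aznar \cite{NA} showed that the Hodge complexes of algebraic varieties may be chosen to be functorial commutative dg algebras. This strict form of the compatibility is what gives Hodge structures on bar constructions and on homotopy groups. Our main result, Theorem \ref{strict}, is its analog for the de Rham part of non-commutative Hodge theory.

In that theory \cite{KKP} one attaches to a differential $\mathbb{Z}/2$-graded (dg) algebra its periodic cyclic homology, a module over $k\uu$. The place of the Hodge filtration is taken by a connection in the variable $u$, together with the lattice coming from negative cyclic homology. Shklyarov \cite[Thm.~2.3]{Sh2} proved that, over a field of characteristic $0$, the standard K\"unneth map commutes with the connections up to homotopy. Azubuike \cite{Az} has carried this over to finite-dimensional smooth weak Calabi--Yau $A_\infty$-algebras, and has also treated the higher residue pairing. These results concern two factors at a time and do not address the coherence of the homotopies. On chains, the standard map is neither associative nor commutative.

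We first remove the hypotheses of Shklyarov's theorem. By Theorem \ref{anyring}, it holds for curved dg algebras over an arbitrary commutative ring, and for Getzler's Gauss--Manin connection as well as for the connection in $u$. We then remove the homotopy. For $k\supset\QQ$, Theorem \ref{strict} embeds the cyclic complex quasi-isomorphically into a mixed complex $\D(A)$ with a flat connection. On $\D(A)$ the K\"unneth map is independent of $u$, associative, commutative and horizontal, all as identities between chains. The construction is also strictly functorial for $A_\infty$-morphisms of several arguments, without finiteness assumptions. Finally, Theorem \ref{sharp} shows that a strict model exists \emph{only} if $k\supset\QQ$, and Remark \ref{small} shows that the standard complex cannot replace $\D(A)$.

Section \ref{appl} determines exactly when the K\"unneth map is an isomorphism of connections. It also deduces a K\"unneth formula with connections for relative tensor products, and a chain-level Thom--Sebastiani formula. We do not treat pairings or the conjectural Betti data of \cite{KKP}.

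The complex $\D(A)$ is obtained from the reduced Connes complex of $A[\ep]$, with $\ep$ odd, by identifying the insertion of the letter $\ep$ with the identity. Several of the ingredients are known. An odd parameter is used in \cite{Ts,DTT} to encode the Cartan calculus, which acts on the usual cyclic complex up to higher homotopies. The weight decomposition for a square-zero extension appears in \cite{Go}. Cyclic shuffles and the associated higher products are in \cite{GJ,Lo}, and Lemma \ref{rho} is a version of the identities of \cite{Ge,GJ}. The description of cyclic words through the bar coalgebra is due to Quillen \cite{Qu}, and coalgebras were applied to products in \cite{Kh}. Abstract constructions of the Gauss--Manin connection are given in \cite{PVV,Iw}. Theorem \ref{sharp} is an elementary instance of the difference, stressed in \cite{MRT}, between the tensor products of circle actions and of mixed complexes.

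\medskip
\noindent{\bf Conventions.} The ground ring $k$ is commutative and even; in Section \ref{appl} it is a field of characteristic $0$. Modules are $\mathbb{Z}/2$-graded, $\Pi$ reverses the parity, brackets are supercommutators, and all signs follow the Koszul rule. Operators act on tensor products by the Leibniz rule. Thus $[Q,K]$ means $QK-K(Q\otimes1+1\otimes Q)$ for an even map $K$ of two arguments. Algebras are strictly unital, and naturality refers to strict homomorphisms.

\section{Preliminaries and the main theorems}

\subsection{Cyclic words and the cyclic complex}
A \emph{cochain} on $A$ is a linear map $\phi=\sum_{n\ge0}\phi_n$ from the tensor coalgebra $T(\Pi A)$ to $\Pi A$. We write $\widehat\phi$ for the corresponding coderivation, so that $[\phi,\psi]=\phi\widehat\psi\mp\psi\widehat\phi$. Put $e=\Pi1$, and call $\phi$ \emph{normalized} if it vanishes whenever one of its arguments is $e$. A \emph{curved $A_\infty$-algebra} is given by an odd cochain $m$ such that $m\widehat m=0$, the $m_n$ with $n\ne2$ are normalized, and
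\begin{equation}\label{unit}
m_2(e,v)=-v,\qquad m_2(v,e)=(-1)^{|v|}v .
\end{equation}
It is a \emph{cdg algebra} if $m_n=0$ for $n>2$, and a \emph{dg algebra} if also $m_0=0$. In these cases $m_1(\Pi a)=-\Pi\,da$ and $m_2(\Pi a,\Pi a')=(-1)^{|a|+1}\Pi(aa')$.

For a module $V$, let $\Cyc(V)=\bigoplus_{N\ge1}(V^{\otimes N})_{\mathbb{Z}/N}$ be the module of cyclic words. A word with $N$ letters has $N$ \emph{segments} of each length $0,\dots,N$. The segments of length $0$ are its \emph{gaps}. For $\phi:T(V)\to V$, let $L_\phi$ be the operator that applies $\phi$ to each segment in turn and adds the results. We have $[L_\phi,L_\psi]=L_{[\phi,\psi]}$ and $L_m^2=0$, since the terms with two disjoint segments cancel.

Now let $\ep$ be odd with $\ep^2=0$, and take $V=k[\ep]\otimes\Pi A$. We call the letters in $\ep\,\Pi A$ \emph{marked}. Cochains are extended to $V$ by $k[\ep]$-multilinearity. As $k[\ep]$ is supercommutative, this preserves all identities between multilinear maps. Set
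\[
b=L_m,\qquad I_\phi=L_{\ep\phi},\qquad \beta=L_{\partial/\partial\ep},\qquad x=I_e .
\]
So $\beta$ removes a mark and $x$ inserts the even letter $\ep e$. The commutator formula gives
\begin{equation}\label{cartan}
[L_\phi,I_\psi]=(-1)^{|\phi|}I_{[\phi,\psi]},\quad [I_\phi,I_\psi]=0,\quad
[\beta,L_\phi]=0,\quad [\beta,I_\phi]=L_\phi ,
\end{equation}
and $\beta^2=0$.

Let $W(A)=\bigoplus_{w\geq0}W_w$ be the quotient of $\Cyc(V)$ by the words containing an unmarked letter $e$, graded by the number $w$ of marks. The operators $\beta$ and $x$ descend to $W(A)$. So do $L_\phi$ and $I_\phi$ for normalized $\phi$, and so does $b$, by \eqref{unit}. There $x$ commutes with all of them, because $[m,e]=[\phi,e]=0$ and $L_e$ vanishes on $W(A)$. Put
\[
B=x\beta,\qquad Q=b+uB,\qquad \gamma=\text{the number of unmarked letters}.
\]
Each $(W_w,b,B)$ is a mixed complex. The map $a_0[a_1|\dots|a_n]\mapsto(\ep\Pi a_0,\Pi a_1,\dots,\Pi a_n)$ identifies the normalized Hochschild mixed complex $\Cn(A)$, with the signs of \cite{Sh2}, with $W_1$. Negative and periodic cyclic homology are the cohomology of $Q$ on $\Cn(A)\uuu$ and $\Cn(A)\uu$. Our model is
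\[
\D(A)=W(A)/(x-1)W(A)=\varinjlim\big(W_1\xrightarrow{\,x\,}W_2\xrightarrow{\,x\,}\cdots\big).
\]
On $\D(A)$ we have $B=\beta$. Let $j:\Cn(A)\to\D(A)$ be the canonical morphism of mixed complexes.

We shall sometimes give \emph{labels} $p,q,\dots$ to the marks of a word. The operator $b$ acts on such words: a segment with two marks contributes zero, and the output of a segment with one mark inherits its label. Let $\ep_p$ be the odd operator that multiplies the letter at $p$ by $\ep$. Write a word with marks $p,q$, and possibly others, as $\ep_p\ep_qz$. Define two odd operators:
\begin{itemize}
\item $\rr_0$ applies $m$ to the segments that contain $p$ and $q$, in this order, and no other mark;
\item $\rr_1$ inserts $e$ into the gaps on the arc going from $q$ to $p$.
\end{itemize}
Each of them creates a new letter, whose position we call $(pq)$. Set
\[
\rho_{pq}(\ep_p\ep_qz)=\ep_{(pq)}(\rr_0z-u\,\rr_1z).
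\]
This even operator replaces two marks by one.

\subsection{The K\"unneth maps}
Let $A',A''$ be cdg algebras. Their tensor product is a cdg algebra whose curvature is the sum of the curvatures, and we view letters of $A'$ and $A''$ as letters of $A'\otimes A''$. For words $\alpha\in W(A')$ and $\alpha'\in W(A'')$, let $\alpha*\alpha'\in W(A'\otimes A'')$ be the sum over all cyclic orders on the union of their letters which induce the two given cyclic orders.

This product is commutative. It is associative, since both bracketings of a triple product are the sum over the cyclic orders inducing three given ones. The product with a one-letter word $(v)$ inserts $v$ into all gaps. It follows that
\begin{equation}\label{leib}
x(\alpha*\alpha')=x\alpha*\alpha'=\alpha*x\alpha',\qquad [\beta,*]=[\gamma,*]=[b,*]=0 .
\end{equation}
Only the contribution of $m_2$ to $b$ needs comment. The terms in which a letter of $\alpha$ is multiplied with a letter of $\alpha'$ cancel in pairs, upon interchanging these letters, because $A'$ and $A''$ commute. The other terms give the Leibniz rule. The same argument applies to labelled marks.

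If $\alpha,\alpha'$ have one mark each, labelled $p$ and $q$, put
\[
K(\alpha\otimes\alpha')=\rho_{pq}(\alpha*\alpha').
\]
This is the standard K\"unneth map $\mathbf{sh}+u\mathbf{Sh}$ of \cite{Lo,Sh2}: the operator $\rr_0$ produces the shuffles and $\rr_1$ the cyclic shuffles.

For $A_\infty$-algebras there is no preferred tensor product, and we use morphisms of several arguments instead \cite{BLM}. A \emph{morphism} $F:(A_1,\dots,A_l)\to A$ is an even map of coalgebras
\[
F:T(\Pi A_1)\otimes\dots\otimes T(\Pi A_l)\to T(\Pi A),\qquad F(1)=1,\qquad [\widehat m,F]=0 .
\]
It is determined by its projection $f=\sum_{n\geq1}f_n$ to $\Pi A$, where $n$ is the total number of arguments. We require that $f_1$ send each unit to the unit and that the other $f_n$ be normalized. For cdg algebras the shuffle product is a morphism $(A',A'')\to A'\otimes A''$. Composing it with quasi-isomorphisms gives such a morphism for the tensor products of $A_\infty$-algebras defined through dg replacements.

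\subsection{The connections}
A \emph{direction} is one of the following operators $\theta$ on $W_w\uu$ and $\D(A)\uu$. Each comes with a derivative $\dot m$ of the structure and a derivative $\dot f$ of a morphism.
\begin{itemize}
\item $\theta=\theta_u=2u\frac{d}{du}-\gamma$, with $\dot m=\sum(n-2)m_n$ and $\dot f=\sum(n-1)f_n$.
\item $\theta=\xi$, a derivation of $k$ together with an even lift to the $k$-module $A$ which obeys the Leibniz rule for scalars and kills $1$. Here $\dot m=[\xi,m]$ and $\dot f=[\xi,f]$. Tensor products carry the tensor product of the lifts.
\end{itemize}
In both cases $\dot m$ is odd and normalized, and differentiating $m\widehat m=0$ gives $[m,\dot m]=0$. (For $\theta_u$, differentiating means multiplying the component with $n$ arguments by $n-2$.) Moreover $[\theta,Q]=cQ+L_{\dot m}$, with $c=1$ for $\theta_u$ and $c=0$ for $\xi$.

For an odd normalized cocycle $\phi$, put $\iota_\phi=\rho_{pq}I_\phi$ on $W_1$, where $p$ is the original mark and $q$ is the output of $\phi$. This is Getzler's Cartan homotopy \cite{Ge}. It satisfies $[Q,\iota_\phi]=uL_\phi$, as we recheck below. On $\D(A)$ we have $[Q,I_\phi]=uL_\phi$ by \eqref{cartan}. Hence the operators
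\[
\nabla_\theta=\theta+u^{-1}\iota_{\dot m}\ \text{ on }\Cn(A)\uu,\qquad
\tn_\theta=\theta+u^{-1}I_{\dot m}\ \text{ on }\D(A)\uu
\]
have commutator $cQ$ with $Q$, and act on cohomology. For a dg algebra, $\nabla_{\theta_u}$ is $2u$ times the canonical connection $\nabla_A$ of \cite{Sh1,Sh2}. The operator $\nabla_\xi$ is the Gauss--Manin connection.

For a tensor product of cdg algebras we have $\dot m=\phi'+\phi''$. Here $\phi'$ is the variation of $m$ caused by the first-order deformation $\dot m'$ of $A'$, and $\phi''$ is defined likewise. In particular both are cocycles. The cochain $\phi'$ restricts to $\dot m'$ on $A'$ and vanishes if an argument lies in $A''$, and symmetrically for $\phi''$. Therefore
\begin{equation}\label{ileib}
I_{\phi'}(\alpha*\alpha')=I_{\dot m'}\alpha*\alpha',\qquad
I_{\phi''}(\alpha*\alpha')=\alpha*I_{\dot m''}\alpha' .
\end{equation}

\subsection{The main results}

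\begin{theorem}\label{anyring}
For cdg algebras over any commutative ring, and for any direction $\theta$, we have $[Q,K]=0$ and $u[\nabla_\theta,K]=[Q,H]$. The homotopy $H$ is natural, $k\uuu$-linear and polynomial in $u$.
\end{theorem}

\begin{theorem}\label{strict}
Suppose that $k\supset\QQ$.
\begin{enumerate}
\item[(i)] For every curved $A_\infty$-algebra, $j:\Cn(A)\to\D(A)$ is an injective quasi-isomorphism of mixed complexes. The connection is flat on chains: $[\tn_\xi,\tn_\eta]=\tn_{[\xi,\eta]}$ and $[\tn_{\theta_u},\tn_\xi]=0$.
\item[(ii)] For cdg algebras, $*:\D(A')\otimes\D(A'')\to\D(A'\otimes A'')$ is a natural morphism of mixed complexes. It is associative, commutative and unital, and for every direction
\[
\tn_\theta(\alpha*\alpha')=\tn_\theta\alpha*\alpha'+\alpha*\tn_\theta\alpha' .
\]
\item[(iii)] Up to natural $k\uuu$-linear homotopies, $j$ intertwines $u\nabla_\theta$ with $u\tn_\theta$, and $*\circ(j\otimes j)$ equals $jK(1-\frac u2B\otimes B)$. The latter induces the same map as $jK$ on negative and periodic cyclic homology.
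\item[(iv)] Every morphism $F:(A_1,\dots,A_l)\to A$ of curved $A_\infty$-algebras induces a morphism of mixed complexes $F_*:\D(A_1)\otimes\dots\otimes\D(A_l)\to\D(A)$, strictly compatible with compositions and permutations. The shuffle morphism induces $*$. For each direction there are odd linear maps $J_F$, vanishing when $\dot f=0$, such that
\[
u[\tn_\theta,F_*]=[Q,J_F],\qquad J_{F\circ_iG}=J_F\circ_iG_*+F_*\circ_iJ_G .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{sharp}
Let $M$ be a functor from dg algebras over $k\neq0$ to mixed complexes, joined to $\Cn$ by a chain of natural quasi-isomorphisms. Suppose there are natural, associative and commutative $k\uuu$-linear chain maps
\[
(M(A')\otimes M(A''))\uuu\to M(A'\otimes A'')\uuu
\]
which modulo $u$ induce the shuffle product on Hochschild homology. Then $k\supset\QQ$.
\end{theorem}

\begin{remark}\label{compl}
For cdg algebras one usually completes $W_w$, replacing the direct sum over word lengths by the product in each parity. The completed $\D(A)$ is the direct limit of the completed $W_w$. Theorem \ref{anyring} and parts (i)--(iii) of Theorem \ref{strict} hold for these complexes as well. The only question of convergence is settled in the proof of Lemma \ref{stab}.
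\end{remark}

The proofs rest on two lemmas, which are proved in Appendix \ref{app}. We write $\beta_p$ for $\partial/\partial\ep$ applied at the mark $p$ only.

\begin{lemma}\label{rho}
Over any $k$, the following identities hold on words with two labelled marks.
\begin{enumerate}
\item[(a)] $Q\rho_{pq}=\rho_{pq}b+u\beta$. Also $\rho_{pq}x=1$ on $W_1$, whichever of the two labels is given to the inserted letter.
\item[(b)] $\rho_{qp}-\rho_{pq}=Q\beta_p+\beta_pb$.
\end{enumerate}
For a cdg algebra, on words with three labelled marks,
\begin{enumerate}
\item[(c)] $\rho_{(pq)s}\rho_{pq}-\rho_{p(qs)}\rho_{qs}=u[b,\sigma_{pqs}]$, where $\sigma_{pqs}$ is a natural odd operator that removes the three marks and inserts a marked unit.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{stab}
If $k\supset\QQ$ and $w\geq1$, then $x^{w-1}:(W_1,b)\to(W_w,b)$ is split injective and is a natural homotopy equivalence.
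\end{lemma}

\noindent{\bf Proof of Theorem \ref{anyring}.}
By \eqref{leib} and Lemma \ref{rho}(a), $K(B\alpha\otimes\alpha')=\beta\alpha*\alpha'$, and likewise for the second factor. The first identity in (a) now gives $[Q,K]=0$. In the same way $\iota_\phi B=I_\phi\beta$, which gives $[Q,\iota_\phi]=uL_\phi$ for an odd normalized cocycle $\phi$.

Put $\iota^{\rm op}_\phi=\rho_{qp}I_\phi$. The operator $I_\phi$ commutes with $b$, also when the marks are labelled. Moreover $\beta_pI_\phi B=0$, since it unmarks a unit. So (b) yields
\begin{equation}\label{op}
\iota^{\rm op}_\phi-\iota_\phi=[Q,\beta_pI_\phi].
\end{equation}

Next, $[\theta,K]=0$. Indeed, $\mathbf{sh}$ preserves $\gamma$, $\mathbf{Sh}$ raises it by $2$, and neither uses the products inside $A'$ or $A''$. It remains to find homotopies for $\iota_{\phi''}K-K(1\otimes\iota_{\dot m''})$ and $\iota_{\phi'}K-K(\iota_{\dot m'}\otimes1)$.

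Let $p,q$ be the marks of $\alpha,\alpha'$. Put $y=\alpha*I_{\dot m''}\alpha'$ and label its third mark by $s$. We claim that
\begin{equation}\label{two}
K(\alpha\otimes\iota_{\dot m''}\alpha')=\rho_{p(qs)}\rho_{qs}y,\qquad
\iota_{\phi''}K(\alpha\otimes\alpha')=\rho_{(pq)s}\rho_{pq}y .
\end{equation}
The first equality holds because, for a cdg algebra, $\rho_{qs}$ commutes with the product by $\alpha$.

For the second, use \eqref{ileib} and compare $I_{\phi''}\rho_{pq}$ with $\rho_{pq}I_{\phi''}$. They differ by the terms in which $\rr_1$ inserts a unit and $\phi''$ then acts on a segment containing one of the former marks $p,q$. Such a term survives $\rho_{(pq)s}$ only if the segment starts immediately after the unit. Reading from the unit, $p$ comes before $q$, so the segment contains $p$. This is a letter of $A'$, and $\phi''$ vanishes. This proves \eqref{two}.

By (c), $\iota_{\phi''}K-K(1\otimes\iota_{\dot m''})=u[b,H'']$, where $H''(\alpha\otimes\alpha')=\sigma_{pqs}y$. Every term of $[B,H'']$ unmarks a unit, so $[b,H'']=[Q,H'']$.

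For $\phi'$ take $y=I_{\dot m'}\alpha*\alpha'$ and read the words backwards. The same argument gives
\[
K(\iota^{\rm op}_{\dot m'}\alpha\otimes\alpha')=\rho_{(sp)q}\rho_{sp}y,\qquad
\iota^{\rm op}_{\phi'}K(\alpha\otimes\alpha')=\rho_{s(pq)}\rho_{pq}y .
\]
Hence $-u\sigma_{spq}y$ is a homotopy for $\iota^{\rm op}_{\phi'}K-K(\iota^{\rm op}_{\dot m'}\otimes1)$. By \eqref{op} we may replace $\iota^{\rm op}$ with $\iota$. \hfill$\blacksquare$

\medskip
\noindent{\bf Proof of Theorem \ref{strict}.}
(i) The claim about $j$ follows from Lemma \ref{stab} on passing to the direct limit. The operators $I_\phi$ commute with each other and $[\xi,I_\phi]=I_{[\xi,\phi]}$. So the first flatness relation reduces to the Jacobi identity for $\xi,\eta,m$. For $\phi$ with $n$ arguments we have $[\theta_u,u^{-1}I_\phi]=(n-2)u^{-1}I_\phi$. Hence
\[
[\theta_u,u^{-1}I_{[\xi,m]}]=\sum_n(n-2)u^{-1}I_{[\xi,m_n]}=[\xi,\tn_{\theta_u}],
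\]
which is the second relation.

(ii) This follows from \eqref{leib}, \eqref{ileib} and the Leibniz rule for $\theta$. The unit is the one-letter word $(\ep e)\in\D(k)$, which acts as $x=1$.

(iii) The average $\bar\rho=\frac12(\rho_{pq}+\rho_{qp})$ does not depend on the labelling. By Lemma \ref{rho}(a) it is a chain map $W_2\uuu\to W_1\uuu$ with $\bar\rho x=1$.

By Lemma \ref{stab}, the cone of $x:W_1\to W_2$ has a natural contraction $t$ for $b$. Then $[Q,t]=1+u[B,t]$ is invertible, so $x$ is also a natural homotopy equivalence for $Q$. Thus $1-x\bar\rho=[Q,h]$ for a natural $h$. Replacing $h$ by $h(1-x\bar\rho)$, we may assume that $hx=0$.

Since $[Q,I_{\dot m}]=uxL_{\dot m}$ on $W_1$, we get $(1-x\bar\rho)I_{\dot m}=[Q,hI_{\dot m}]$. Together with \eqref{op} this gives
\[
I_{\dot m}-x\iota_{\dot m}=\big[Q,\ hI_{\dot m}+\tfrac12x\beta_pI_{\dot m}\big].
\]
Composing with $W_2\to\D(A)$ proves the first claim.

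Similarly, $*:W_1\otimes W_1\to W_2$ is homotopic to $x\bar\rho\circ*$. The map $\beta_p\circ*=K(B\otimes1)$ anticommutes with $Q$, so Lemma \ref{rho}(b) gives
\[
\rho_{qp}\circ*-K=-uK(B\otimes1)(B\otimes1+1\otimes B)=-uK(B\otimes B).
\]
Therefore $\bar\rho\circ*=K(1-\frac u2B\otimes B)$. Finally, $B\otimes1+1\otimes B=[\frac{d}{du},Q]$ sends cycles to boundaries. So does its composition $B\otimes B$ with $B\otimes1$.

(iv) Send a cyclic word to the sum of its rotations. As $k\supset\QQ$, this identifies $\Cyc(V)$ with the elements of positive length in $T(V)$ whose coproduct is symmetric. It turns $L_\phi$ into the restriction of $\widehat\phi$.

Extend $f$ by $k[\ep]$-multilinearity and let $F:\bigotimes_iT(V_i)\to T(V)$ be the corresponding map of coalgebras. Recall that an \emph{$F$-coderivation} is a map $J$ with $\Delta J=(J\otimes F+F\otimes J)\Delta$. It is determined by its projection to $V$, which can be arbitrary. Both $F$ and all $F$-coderivations preserve the symmetry of the coproduct. So they restrict to maps $\bigotimes_i\Cyc(V_i)\to\Cyc(V)$.

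The map $F$ commutes with $b$. It commutes with $\beta$ because $\partial/\partial\ep$ is a derivation of $k[\ep]$. By the conditions on units, $F$ preserves the span of the tensors containing an unmarked $e$. If $x_i$ denotes $x$ acting on the $i$th factor, then $xF=Fx_i$, as both are $F$-coderivations with the same projection. So $F$ descends to a map $F_*$. Compatibility with compositions and permutations holds already for the coalgebra maps. The shuffles of the rotations of $\alpha$ and $\alpha'$ are the rotations of the terms of $\alpha*\alpha'$, so the shuffle morphism induces $*$.

The commutator $\dot F=[\theta,F]$ is the $F$-coderivation with projection $\dot f$. Let $J_F$ be the one with projection $\ep\dot f$. Since $\dot f$ is normalized, $J_F$ descends to $\D$ just as $F$ does. Comparing projections gives $[\beta,J_F]=\dot F$. Differentiating $mF=f\widehat m$ gives
\[
\dot f\,\widehat m-m\dot F=\dot mF-f\,\widehat{\dot m}.
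\]
After multiplication by $\ep$, the two sides are the projections of the $F$-coderivations $[b,J_F]$ and $[I_{\dot m},F]$. Hence on $\D$
\[
[Q,J_F]=[I_{\dot m},F_*]+u\dot F=u[\tn_\theta,F_*].
\]
The two sides of the formula for $J_{F\circ_iG}$ are $(F\circ_iG)$-coderivations, and their projections agree by the chain rule. \hfill$\blacksquare$

\medskip
\noindent{\bf Proof of Theorem \ref{sharp}.}
Suppose that a prime $\ell$ is not invertible in $k$, and let $G=\mathbb{Z}/\ell$. For a complex $X$ with a $G$-action, define $H(G,X)$ using the direct sum totalization and the standard periodic resolution. This functor inverts quasi-isomorphisms. Shifting the resolution by two steps gives a natural operator $S$ on $H(G,X)$, which vanishes on induced complexes $k[G]\otimes X$.

Let $A=k[z]$. The iterated product is a $G$-equivariant chain map
\[
K_0+uK_1+\cdots:\ M(A)^{\otimes\ell}\uuu\to M(A^{\otimes\ell})\uuu .
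\]
The Hochschild homology $\Omega$ of $A$ is free over $k$, so there is a quasi-isomorphism $i:(\Omega,0)\to(M(A),b)$. By the K\"unneth theorem for polynomial rings, $\kappa=K_0i^{\otimes\ell}$ is an equivariant quasi-isomorphism. The coefficient of $u$ in the chain map condition gives
\[
B\kappa=\sum_{g\in G}g\lambda g^{-1}-bK_1i^{\otimes\ell},\qquad
\lambda=K_0(B\otimes1\otimes\dots\otimes1)i^{\otimes\ell}.
\]
The last term is equivariantly null-homotopic, and the sum factors equivariantly through $k[G]\otimes\Omega^{\otimes\ell}$. Therefore $SB=0$ on $H(G,M(A^{\otimes\ell}))$. By naturality, $SB=0$ on $H(G,\Cn(A^{\otimes\ell}))$.

Let $Y$ be the direct summand of $\Cn(k[z_1,\dots,z_\ell])$ of multidegree $(1,\dots,1)$, and put $\zeta=z_1\cdots z_\ell$. The group $G$ permutes the monomial basis of $Y$ freely, apart from the two fixed elements $\zeta$ and $B\zeta=1[\zeta]$. These span a mixed subcomplex $Y_0$ with $b=0$. In the grading by length, $Y/Y_0$ is a bounded complex of free $k[G]$-modules. So $H_n(G,Y_0)\cong H_n(G,Y)$ for large $n$. For odd $n\geq3$, however, $SB$ maps $H_n(G,k)\,\zeta$ isomorphically onto $H_{n-2}(G,k)\,1[\zeta]\cong k/\ell k\ne0$. This is a contradiction. \hfill$\blacksquare$

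\begin{remark}\label{small}
Even for $k\supset\QQ$, there is no natural associative and commutative morphism of mixed complexes $\Cn(A')\otimes\Cn(A'')\to\Cn(A'\otimes A'')$ inducing the shuffle product. Such a map would make $\Cn(R)$ a commutative algebra with derivation $B$, for every even commutative algebra $R$. Naturality, applied to polynomial rings and to rescalings of the variables, shows that the product is given by multilinear formulas. Thus, for $a,a'\in R$,
\[
a\cdot a'=aa'+c_0\big(1[a|a']+1[a'|a]\big),\qquad
a\cdot1[a']=c_1\,1[aa']+c_2\,a[a']+c_3\,a'[a].
\]
The first chain is a $b$-cycle, so $c_0=0$. For $R=k[z]$, the coefficient of $1[z^n]$ in $B(z^n)=nz^{n-1}\cdot Bz$ then gives $nc_1=1$ for both $n=2$ and $n=3$, which is impossible.
\end{remark}

\section{K\"unneth formulas and a Thom--Sebastiani type theorem}\label{appl}

In this section $k$ is a field of characteristic $0$, and the connection is taken in the direction $\theta_u$. For dg algebras $\mathbf{sh}$ is a quasi-isomorphism \cite{Lo,Sh2}. Hence so are $K$ and the product $*$ on $\D$.

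\subsection{When the K\"unneth map is an isomorphism}
Write $HP$ for periodic cyclic homology. The source of $K$ is a completed tensor product, and this completion decides whether the two connections are isomorphic. For ordinary algebras, with the $\mathbb{Z}$-graded definition of $HP$, the K\"unneth formula is studied in \cite{Em}. In our setting the criterion is simple.

\begin{proposition}
For dg algebras $A',A''$, the horizontal map
\[
HP(A')\otimes_{k\uu}HP(A'')\to HP(A'\otimes A'')
\]
is an isomorphism if one of the two factors is finite-dimensional. Otherwise it is not surjective.
\end{proposition}

\noindent{\bf Proof.}
The complexes $X'=\Cn(A')\uu$ and $X''=\Cn(A'')\uu$ are Banach spaces over $k\uu$, and the source of $K$ is $X'\hot X''$. Over a complete discretely valued field the open mapping theorem holds, every Banach space is isomorphic to some $c_0(I)$, and closed subspaces are complemented \cite[Sects.~8, 10]{Sc}. So each of the two complexes splits as $H\oplus E\oplus F$. Here $F$ is the closure of the boundaries, $H\oplus F$ is the space of cycles, and $Q:E\to F$ is injective with dense image.

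If $HP(A')$ is finite-dimensional, then $QE'$ has finite codimension in $F'$ and is therefore closed. Thus $X'$ is the sum of the finite-dimensional space $H'$ and a continuously contractible complex. This proves the first claim.

Now let both factors be infinite-dimensional. Suppose first that $H'$ is infinite-dimensional; the case of $H''$ is symmetric. Then the complex $c_0(\mathbb N)\hot X''$ of null sequences in $X''$ is a summand of $X'\hot X''$. A null sequence of cycles whose classes are linearly independent defines a class outside the image of $c_0(\mathbb N)\otimes HP(A'')$.

Suppose finally that $H'$ and $H''$ are finite-dimensional. Then $Q$ is bounded below neither on $E'$ nor on $E''$. In the summand
\[
E'\hot E''\to(F'\hot E'')\oplus(E'\hot F'')\to F'\hot F''
\]
the first arrow is injective, as $E''\cong c_0(I)$, and is not bounded below. Its image is therefore not closed, so the middle cohomology is non-zero. But the K\"unneth map reaches only the cohomology at the last term. \hfill$\blacksquare$

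\subsection{Relative tensor products}
Let $R$ be a supercommutative dg algebra and let $A',A''$ be dg $R$-algebras. By Theorem \ref{strict}(ii), $\D(R)$ is a commutative algebra in mixed complexes with connection, and $\D(A')$, $\D(A'')$ are modules over it. Form the bar construction
\[
\D(A')\otimes^{\mathbb L}_{\D(R)}\D(A'')=\bigoplus_{n\ge0}\D(A')\otimes(\Pi\D(R))^{\otimes n}\otimes\D(A''),
\]
adding the bar differential $\delta$ to $b$. By strict horizontality, $\delta$ commutes with the tensor product connection $\tn_{\theta_u}$. Since $\delta$ lowers $n$ by one, $[\tn_{\theta_u}-n,\,Q+\delta]=Q+\delta$. We equip the bar construction with the connection $\tn_{\theta_u}-n$.

\begin{theorem}
If $A'$ is K-flat as an $R$-module, then the product
\[
\D(A')\otimes^{\mathbb L}_{\D(R)}\D(A'')\to\D(A'\otimes_RA'')
\]
is a strictly horizontal quasi-isomorphism of mixed complexes.
\end{theorem}

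\noindent{\bf Proof.}
The map is induced by $*$ for $n=0$ and is zero for $n>0$. It is a horizontal morphism by Theorem \ref{strict}(ii).

Consider the simplicial dg algebra $X_n=A'\otimes R^{\otimes n}\otimes A''$. The iterated product maps the bar construction to $\operatorname{Tot}\D(X_\bullet)$. It is a quasi-isomorphism for each $n$, and hence on total complexes.

It remains to consider the augmentation $\operatorname{Tot}\D(X_\bullet)\to\D(A'\otimes_RA'')$. Here we may replace $\D$ by the unnormalized Hochschild complex. Filtering by length reduces us to the maps $\operatorname{Tot}(X_\bullet^{\otimes N})\to(A'\otimes_RA'')^{\otimes N}$. For $N=1$ this is a quasi-isomorphism by K-flatness. The general case follows from the Eilenberg--Zilber theorem. \hfill$\blacksquare$

\subsection{Comparison with the wedge product}
In \cite[Thm.~3.1]{Sh2} the K\"unneth map for the dg algebras of isolated critical points is matched, on cohomology, with the wedge product of twisted de Rham complexes. For curved algebras our model gives an identity of chains, with no condition on the critical points.

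Let $R$ be an even commutative algebra and $f\in R$. Let $R_f$ denote $R$ with zero differential and $m_0=-\Pi f$. Define $\chi:W(R_f)\to\Omega^\bullet_R$ by
\[
\chi(v_1,\dots,v_N)=\frac{\chi(v_1)\wedge\dots\wedge\chi(v_N)}{(N-1)!},\qquad
\chi(\ep\Pi a)=a,\quad\chi(\Pi a)=da .
\]
On $W_1$ this is the Hochschild--Kostant--Rosenberg map.

\begin{proposition}
The map $\chi$ induces a morphism of mixed complexes $\D(R_f)\to(\Omega^\bullet_R,-df,d)$ which intertwines $\frac1{2u}\tn_{\theta_u}$ with $\frac d{du}+\frac f{u^2}-\frac\gamma{2u}$, where $\gamma$ is the degree of a form. For two such algebras, $\chi(\alpha*\alpha')=\chi(\alpha)\wedge\chi(\alpha')$.
\end{proposition}

\noindent{\bf Proof.}
The product of words of lengths $N$ and $N'$ has $\frac{(N+N'-1)!}{(N-1)!\,(N'-1)!}$ terms, all with the same image. So $\chi$ is multiplicative. Applying this to one-letter words gives $\chi x=\chi$, $\chi L_{m_0}=-df\wedge\chi$ and $\chi I_{\dot m}=2f\chi$. Clearly $\chi\beta=d\chi$ and $\chi\gamma=\gamma\chi$. Finally, put $\lambda(\Pi a)=a$ and $\lambda(\ep\Pi a)=0$. Then
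\[
\chi\, m_2(v,v')=(-1)^{|v|}\chi(v)\lambda(v')-\lambda(v)\chi(v').
\]
In $\chi L_{m_2}$ each letter is therefore acted on by $\lambda$ twice, with opposite signs. Thus $\chi L_{m_2}=0$. \hfill$\blacksquare$

\appendix
\section{Proofs of Lemmas \ref{rho} and \ref{stab}}\label{app}

We write a word with $w$ labelled marks as $\ep_p\ep_q\cdots z$, where $z$ is a cyclic word in $\Pi A$ with $w$ labelled positions. Then $b$ acts on $z$ as $(-1)^wL$, where $L$ applies $m$ to the segments containing at most one labelled position. Let $\ff_p$ forget the label $p$. For one label, $B(\ep z)=\ep\mathsf Bz$, where $\mathsf B$ forgets the label and inserts a labelled $e$ into all gaps. The operators $\rr_0,\rr_1$ forget $p,q$ and label the new letter. All these operators preserve the span of the words with an unlabelled $e$, and we work modulo such words.

Two rules are used throughout. First, odd operators acting at disjoint places anticommute. Second, suppose we insert a labelled $e$ and then apply $m$ to a segment containing it. By \eqref{unit}, only the products of $e$ with a neighbour contribute. They restore the word and pass the label to that neighbour, with the sign $+$ for the left neighbour and $-$ for the right one.

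\medskip
\noindent{\bf Proof of Lemma \ref{rho}.}
(a) We have
\begin{equation}\label{r01}
[L,\rr_0]=0,\qquad [L,\rr_1]=\ff_p-\ff_q-\mathsf B\rr_0 .
\end{equation}
In the first commutator, the terms with nested segments add up to $m\widehat m=0$ applied to the segments containing $p,q$ in this order. In the second, the products of $e$ with its neighbours telescope along the arc from $q$ to $p$ and leave $\ff_p-\ff_q$. The segments that avoid $e$ and contain at most one of $p,q$ cancel against $\rr_1L$. Those that avoid $e$ and contain both must contain them in the order $p,q$, and they give $-\mathsf B\rr_0$.

Since $\mathsf B\rr_1=0$, we obtain
\[
(Q\rho_{pq}-\rho_{pq}b)(\ep_p\ep_qz)=\ep\big(-[L,\rr_0]+u[L,\rr_1]+u\mathsf B\rr_0\big)z=u\,\ep(\ff_p-\ff_q)z .
\]
This is $u\beta(\ep_p\ep_qz)$.

Next let $z$ have one label, and let $z^+$ be the result of inserting a labelled $e$ into all its gaps. Then $\rr_1z^+=0$. If the new label is $q$, then $x(\ep z)=\ep_p\ep_qz^+$ and $\rr_0z^+=z$. If it is $p$, both signs change. In either case $\rho_{pq}x=1$.

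(b) Let superscripts indicate the order of the labels. A segment containing $p$ and $q$ contains them in one of two orders, and a gap lies on one of two arcs. So
\[
\rr_0^{pq}+\rr_0^{qp}=L\ff_p-\ff_pL,\qquad \rr_1^{pq}+\rr_1^{qp}=\mathsf B\ff_p .
\]
As $\ep_p\ep_q=-\ep_q\ep_p$, it follows that
\[
(\rho_{qp}-\rho_{pq})(\ep_p\ep_qz)=\ep(-L\ff_p+u\mathsf B\ff_p+\ff_pL)z .
\]
This is the claim, because $\beta_p(\ep_p\ep_qz)=\ep\ff_pz$.

(c) Let $\rr_2z=0$ unless $p,q,s$ occur in this cyclic order. In that case let $\rr_2$ forget the three labels and insert a labelled $e$ into the gaps on the arc from $s$ to $p$. Put $\sigma_{pqs}(\ep_p\ep_q\ep_sz)=\ep\rr_2z$.

We compute $[L,\rr_2]$ as in \eqref{r01}. The telescoping sum leaves the word labelled at $s$ minus the word labelled at $p$. This equals $-\rr_0^{(pq)s}\rr_1^{pq}-\rr_0^{p(qs)}\rr_1^{qs}$. As $m_n=0$ for $n>2$, the only other uncancelled segments are $(p,q)$ and $(q,s)$. They give $-\rr_1^{(pq)s}\rr_0^{pq}-\rr_1^{p(qs)}\rr_0^{qs}$.

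Furthermore, $\rr_0^{(pq)s}\rr_0^{pq}+\rr_0^{p(qs)}\rr_0^{qs}=0$ by associativity. The corresponding compositions of two operators $\rr_1$ vanish, since they unlabel a unit. With $\rr=\rr_0-u\rr_1$ we conclude that
\[
\rr^{(pq)s}\rr^{pq}+\rr^{p(qs)}\rr^{qs}=u[L,\rr_2].
\]
On $\ep_p\ep_q\ep_sz$, the operators $\rho_{(pq)s}\rho_{pq}$, $\rho_{p(qs)}\rho_{qs}$ and $[b,\sigma_{pqs}]$ take the values $-\ep\rr^{(pq)s}\rr^{pq}z$, $\ep\rr^{p(qs)}\rr^{qs}z$ and $-\ep[L,\rr_2]z$, respectively. This proves (c). \hfill$\blacksquare$

\medskip
\noindent{\bf Proof of Lemma \ref{stab}.}
Let $X_w$ be the complex of words with $w$ marks labelled $1,\dots,w$ in cyclic order. Let $\tau$ rotate the labels. Then $W_w$ is the complex of coinvariants of $\tau$, and the projection $\pi:X_w\to W_w$ has a natural section given by averaging.

Let $\mu:X_{w+1}\to X_w$ be $\rho_{12}$ at $u=0$. Let $y:X_w\to X_{w+1}$ insert $\ep e$, as the new second mark, into the gaps between the first mark and the next one (all gaps if $w=1$). The map $\mu$ commutes with $b$ by the argument for \eqref{r01}. So does $y$, since each unmarked letter of the arc absorbs the new unit once from each side, with opposite signs. As in Lemma \ref{rho}(a), $\mu y=1$.

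We show that $\mu$ is a natural homotopy equivalence. Up to signs, its cone consists of the words $z$ with $w+1$ or $w$ labels, with the differential $\partial=L+\rr_0$. Call the \emph{core} of $z$ the segment from position $1$ to position $2$ in the first case, and the letter at position $1$ in the second. Let $\nu$ be the number of letters outside the core. Let $t$ insert $e$ immediately after the core and give it the label $2$; in the first case the old label $2$ is forgotten.

The terms of $\partial t+t\partial$ are as follows.
\begin{itemize}
\item Those in which $m$ acts entirely inside the original core, or entirely outside the core and the inserted unit, cancel in pairs.
\item The product of the inserted unit with its left neighbour gives $z$.
\item The insertion of $m_0$ between the original core and the unit gives a term $P_2z$.
\item All other terms merge an outside letter into the core. Their sum $P_1z$ lowers $\nu$.
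\end{itemize}
Thus $[\partial,t]=1+P_1+P_2$. The operator $P_2$ preserves $\nu$, and $P_2^2=0$ because it unlabels a unit. Hence $P_1+P_2$ is locally nilpotent and $[\partial,t]$ is invertible. For a cdg algebra, $P_1$ preserves the length and $P_2$ raises it, so the inverse also converges on the completed complexes of Remark \ref{compl}. Since $[\partial,t]$ commutes with $\partial$, the operator $[\partial,t]^{-1}t$ contracts the cone. Therefore $\mu$ and $y$ are natural homotopy equivalences.

It follows that $\pi y^{w-1}:W_1\to W_w$ has a natural right inverse up to homotopy. It also has a left inverse. Indeed, $\tau^iy^{w-1}\alpha$ is the sum over all ways of inserting $w-1$ marked units into $\alpha$, with a prescribed label on the original mark. Each step of $\mu^{w-1}$ involves a unit and hence uses only $m_2$. So $\mu^{w-1}$ kills every term except the one in which the marks $1,\dots,w$ are consecutive letters, and it sends that term to $\alpha$. Thus $\frac1w\sum_i\mu^{w-1}\tau^i$ descends to a left inverse of $\pi y^{w-1}$.

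Since $x^{w-1}=(w-1)!\,\pi y^{w-1}$, the lemma follows. \hfill$\blacksquare$

\end{document}
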